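\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[matrix,arrow,cmtip]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cy}{\operatorname{cy}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Br}{\operatorname{Bar}}

\begin{document}

\title{On the $K$-theory of planar cuspidal curves \\ and a join of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

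\maketitle

\section*{Introduction}

Fix a prime $p$, a regular $\Fp$-algebra $k$, and coprime integers
$a,b \geqslant 2$. Put $A = k[x,y]/(x^b-y^a)$ and
$\mathfrak{a} = (x,y)$. Hesselholt~\cite[Theorem~A]{cusps} expressed
the relative groups $K_q(A,\mathfrak{a})$ through the big de~Rham-Witt
forms of $k$, subject to a conjecture about a family of simplicial
complexes. This paper gives a short unconditional proof of his theorem.

The statement involves the function and the truncation sets
$$\ell(m) = \card\{(i,j) \in \N \times \N \mid ai+bj = m\}, \qquad
S_r = \{ m \in \N \mid \ell(m) \leqslant r \},$$
where $\N$ is the set of positive integers. We write
$S/n = \{ m \in \N \mid nm \in S\}$.

\begin{bigthm}\label{main}
Let $k$ be a regular $\Fp$-algebra, let $a,b \geqslant 2$ be coprime,
and suppose that $p$ does not divide $a$. There is a canonical long
exact sequence
$$\begin{aligned}
\cdots \longrightarrow
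\bigoplus_{r \geqslant 0}
\frac{\W_{S_r/b}\Omega_k^{q-2r}}{V_a\W_{S_r/ab}\Omega_k^{q-2r}}
& \xrightarrow{\;V_b\;}
\bigoplus_{r \geqslant 0}
\frac{\W_{S_r}\Omega_k^{q-2r}}{V_a\W_{S_r/a}\Omega_k^{q-2r}}
\longrightarrow K_q(A,\mathfrak{a}) \\
& \longrightarrow
\bigoplus_{r \geqslant 0}
\frac{\W_{S_r/b}\Omega_k^{q-1-2r}}{V_a\W_{S_r/ab}\Omega_k^{q-1-2r}}
\longrightarrow \cdots,
\end{aligned}$$
which is natural in $k$.
\end{bigthm}

The ring $A$ is the monoid algebra of the submonoid
$\langle t^a,t^b \rangle$ of the free monoid $\langle t \rangle$. Trace
methods therefore lead to the mapping cones $B_m$ of the inclusions
$$N^{\cy}(\langle t^a,t^b \rangle;m)_+ \longrightarrow
N^{\cy}(\langle t \rangle;m)_+$$
between the weight $m$ parts of the two cyclic bar-constructions. The
difficulty of the theorem lies in determining $B_m$ with its action by
the circle group $\T$. Let $(c,d)$ be the pair of integers with
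$ad-bc = 1$ and $0 < c < a$, let $\C(n)$ be the representation on which
$z \in \T$ acts by $z^n$, and put
$$\lambda(m) = \bigoplus_{i,j \geqslant 1,\; ai+bj = m} \C(ci+dj).$$
This representation has complex dimension $\ell(m)$.

\begin{bigthm}\label{geometry}
For every $m \in \N$, a chain of $\T$-equivariant weak equivalences
connects $B_m$ to the smash product of $S^{\lambda(m)}$ with the
iterated mapping cone of the square of projections
$$\xymatrix{
(\T/C_{m/ab})_+ \ar[r] \ar[d] & (\T/C_{m/a})_+ \ar[d] \\
(\T/C_{m/b})_+ \ar[r] & (\T/C_m)_+,
}$$
in which $\T/C_{m/n}$ is empty unless $n$ divides $m$. The chains commute
strictly with the cyclotomic structure maps $\Delta_s$ described in
Section~\ref{barsection}.
\end{bigthm}

The idea is that $\langle t^a,t^b \rangle$ is the pushout of the
commutative monoids $\langle t^a \rangle$ and $\langle t^b \rangle$ over
$\langle t^{ab} \rangle$. We model the pushout by a two-sided
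bar-construction, apply $N^{\cy}$, and replace each
$N^{\cy}(\langle t \rangle;n)$ with $n \geqslant 1$ by the circle to
which it is equivalent. In weight $m$, the resulting space is
\emph{homeomorphic} to a fiberwise join over $\T/C_m$, with one factor
for each solution of $ai+bj = m$ in non-negative integers. A positive
solution contributes the unit circle of $\C(ci+dj)$, and the solutions
$(m/a,0)$ and $(0,m/b)$ contribute $a$ and $b$ points.
Theorem~\ref{geometry} can be read off from this.

The conjectural hypothesis in~\cite{cusps} has been removed before.
Angeltveit~\cite{angeltveit} proved Theorem~\ref{main} by computing the
homology of Hesselholt's simplicial complexes as modules over $\Z[C_m]$
and studying the Picard group of $p$-complete genuine
$C_{p^n}$-spectra. This yields a stable $p$-complete form of the
conjecture, which he inserts into the argument of~\cite{cusps}.
Hesselholt and Nikolaus~\cite{hn} gave a proof for perfect $k$, later
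extended to perfectoid rings by Riggenbach~\cite{riggenbach}. It starts
from the Hochschild complex of $\Z[x,y]/(x^b-y^a)$ with Connes'
operator, as calculated in~\cite{bach,larsen} and worked out weight by
weight in~\cite[Section~5]{cusps}. The join replaces all of these
homology calculations as well as the Picard group argument, and it
treats the four cases of divisibility of $m$ by $a$ and $b$ at once.

The passage from Theorem~\ref{geometry} to Theorem~\ref{main} follows
the method of Speirs~\cite{speirs} and Hesselholt-Nikolaus~\cite{hn},
which rests on the formula of Nikolaus and Scholze~\cite{ns} for $\TC$.
We carry it out with de~Rham-Witt forms in place of Witt vectors, using
Hesselholt's general theorems on smooth algebras~\cite{curves,zeta}. No
result of~\cite{cusps}, \cite{angeltveit}, or~\cite{hn} is assumed.
Section~\ref{conjecturesection}, which is not needed for
Theorem~\ref{main}, shows that the join also
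proves~\cite[Conjecture~B]{cusps} in its original unstable form. We do
not address the separate conjecture about polytopes
in~\cite[Section~6]{cusps}.

\section{Big de~Rham-Witt forms}\label{drwsection}

The map $(i,j) \mapsto ci+dj$ is a bijection from the positive solutions
of $ai+bj = m$ to the integers in the interval $(cm/a,dm/b)$, so
$\ell(m) \geqslant m/ab - 1$. Multiplying solutions by $s$ shows that
$\ell(m) \leqslant \ell(sm)$. Thus $S_r$ is finite and closed under
passage to divisors. It is empty for $r < 0$.

For the groups $\W_S\Omega_k^q$ we refer to~\cite{bigdrw}. We need only
their decomposition into the classical groups $W_v\Omega_k^q$, where
$W_0\Omega_k^q = 0$. For a finite truncation set $S$ and for $e$ prime
to $p$, let $s(S,e)$ be the number of $v \geqslant 0$ with
$p^ve \in S$. By~\cite[Corollary~1.2.6]{nilpotent}, the maps $F_e$
followed by restriction define an isomorphism
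\begin{equation}\label{decomposition}
\W_S\Omega_k^q \xrightarrow{\;\sim\;}
\prod_{p \,\nmid\, e} W_{s(S,e)}\Omega_k^q.
\end{equation}
If $g = p^ug'$ with $g'$ prime to $p$, then
$V_g \colon \W_{S/g}\Omega_k^q \to \W_S\Omega_k^q$ carries the factor $e$
to the factor $g'e$ by $g'V^u$. This follows from the relations
$F_nV_n = n$ and $F_mV_n = V_nF_m$ for $(m,n) = 1$, since restriction to
a set of powers of $p$ kills the image of $V_n$ unless $n$ is a power of
$p$.

The functor $k \mapsto W_v\Omega_k^q$ preserves filtered colimits. If $k$
is smooth over $\Fp$, then $W_v\Omega_k^q = 0$ for $q > \dim k$, and
$R \colon W_{v+1}\Omega_k^* \to W_v\Omega_k^*$ is surjective with kernel
$V^v\Omega_k^* + dV^v\Omega_k^*$; see~\cite[Chapter~I, \S1 and
\S3]{illusie}. We put $W\Omega_k^* = \lim_R W_v\Omega_k^*$.

\section{Homotopy fixed points and Tate spectra}\label{fixedsection}

In this section $k$ is smooth over $\Fp$, and $T = T(k)$ is its
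topological Hochschild spectrum. We identify $\T/C_p$ with $\T$ by the
$p$th power map. For a bounded below spectrum $P$ with $\T$-action, we
identify $(P^{tC_p})^{hC_{p^v}}$ with $P^{tC_{p^{v+1}}}$
by~\cite[Lemma~II.4.1]{ns}. The cyclotomic Frobenius then induces maps
$\varphi \colon T^{hC_{p^v}} \to T^{tC_{p^{v+1}}}$. We use four known
results.

\begin{enumerate}
\item[(T1)] There is an equivariant map of $\mathbb{E}_\infty$-rings
$\Z \to T(\Fp)$, where $\T$ acts trivially on $\Z$. If $\tau$ is the image
of the standard generator of $\pi_{-2}\Z^{h\T}$, then
$$\pi_*T(\Fp)^{h\T} = \Z_p[\sigma,\tau]/(\sigma\tau - p), \qquad
\pi_*T(\Fp)^{tC_{p^v}} = \Z/p^v[\tau^{\pm1}],$$
and $\varphi(\sigma)$ is a unit multiple of
$\tau^{-1}$~\cite[Section~IV.4]{ns}.

\item[(T2)] For $v \geqslant 1$, the maps $\Gamma$ from genuine to homotopy
fixed points fit into a cartesian square~\cite{witt},
\cite[Section~II.4]{ns}
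$$\xymatrix{
T^{C_{p^v}} \ar[r]^-{R} \ar[d]_-{\Gamma} &
T^{C_{p^{v-1}}} \ar[d]^-{\varphi\Gamma} \\
T^{hC_{p^v}} \ar[r]^-{\can} & T^{tC_{p^v}}.
}$$

\item[(T3)] There are natural ring maps
$W_{v+1}\Omega_k^* \to \pi_*T^{C_{p^v}}$ that commute with $R$ and carry
$V$ to the transfer and $d$ to Connes' operator. The target is a
polynomial algebra over the source on any generator of
$\pi_2T(\Fp)^{C_{p^v}} \cong \Z/p^{v+1}$~\cite[Theorem~B and
Section~1]{curves}.

\item[(T4)] The map $\varphi\Gamma$ in (T2) is an isomorphism on $\pi_q$
for $q \geqslant \dim k$~\cite[Proposition~6.6]{zeta}.
\end{enumerate}

For $k = \Fp$, both $\Gamma$ and $\varphi\Gamma$ are isomorphisms on
$\pi_2$, by (T2) and (T4). Hence (T1) shows that $\sigma$ lifts uniquely
to a generator of $\pi_2T(\Fp)^{C_{p^v}}$, and we use this generator in
(T3). Through $\Gamma$ and $\varphi\Gamma$, the rings
$\pi_*T^{hC_{p^v}}$ and $\pi_*T^{tC_{p^v}}$ are algebras over
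$W\Omega_k^*$, and both $\can$ and $\varphi$ are $W\Omega_k^*$-linear.
The first formula below is also found in~\cite[Section~6]{zeta}.

\begin{lemma}\label{untwisted}
For all $v \geqslant 0$,
$$\begin{aligned}
\pi_*T^{tC_{p^v}} & = \bigoplus_{i \in \Z} W_v\Omega_k^* \cdot \tau^i, \\
\pi_*T^{hC_{p^v}} & =
\bigoplus_{i \geqslant 0} W_{v+1}\Omega_k^* \cdot \sigma^i \;\oplus\;
\bigoplus_{i > 0} W_v\Omega_k^* \cdot \tau^i.
\end{aligned}$$
\end{lemma}

\begin{proof}
The case $v = 0$ is (T3), so let $v \geqslant 1$. The ring map
$\varphi\Gamma \colon W_v\Omega_k^*[\sigma] \to \pi_*T^{tC_{p^v}}$ is
bijective in large degrees and sends $\sigma$ to a unit multiple of
$\tau^{-1}$. It is therefore the localization at $\sigma$, which gives
the first formula.

It follows that the common cofiber of the vertical maps in (T2) has
homotopy $\bigoplus_{i > 0} W_v\Omega_k^* \cdot \tau^i$. We claim that
$\tau \in \pi_{-2}T^{hC_{p^v}}$ is killed by the kernel of
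$R \colon W_{v+1}\Omega_k^* \to W_v\Omega_k^*$. Multiplication by $\tau$
is a $\T$-equivariant map $\Sigma^{-2}T \to T$, so it commutes with $V$
and $d$. It is zero on $\pi_*T$, because $\pi_{-2}T = 0$. Hence
$\tau V^v(\omega) = V^v(\tau\omega) = 0$ and
$\tau\, dV^v(\omega) = dV^v(\tau\omega) = 0$ for
$\omega \in \Omega_k^*$, as claimed. Consequently
$\omega\tau^i \mapsto \omega\tau^i$ is a well-defined section of the map
from $\pi_*T^{hC_{p^v}}$ to the homotopy of the cofiber of $\Gamma$. The
long exact sequence of $\Gamma$ thus splits, and (T3) gives the second
formula.
\end{proof}

Now let $\lambda$ be a complex $\T$-representation of dimension $\ell$,
and put $P = T \otimes S^{\lambda}$. The complex orientation gives a
generator $u_{\lambda}$ of
$\pi_{2\ell}(\Z \otimes S^{\lambda})^{h\T} \cong \Z$. By (T1),
multiplication by $u_{\lambda}$ is an equivariant equivalence
$\Sigma^{2\ell}T \to P$. Lemma~\ref{untwisted} therefore gives canonical
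decompositions
\begin{equation}\label{twisted}
\begin{aligned}
\pi_qP^{hC_{p^v}} & =
\bigoplus_{r \geqslant \ell} W_{v+1}\Omega_k^{q-2r} \;\oplus\;
\bigoplus_{r < \ell} W_v\Omega_k^{q-2r}, \\
\pi_qP^{tC_{p^v}} & = \bigoplus_{r \in \Z} W_v\Omega_k^{q-2r}.
\end{aligned}
\end{equation}
The $r$th summand consists of the multiples of a class of degree $2r$,
namely $\sigma^{r-\ell}u_{\lambda}$ in the first of the three sums and
$\tau^{\ell-r}u_{\lambda}$ in the other two.

Suppose that $\lambda$ is identified with $\mu^{C_p}$ for a complex
$\T$-representation $\mu$, and put $P' = T \otimes S^{\mu}$. We also
write $\varphi$ for the composite
\begin{equation}\label{frobenius}
P = T \otimes S^{\lambda} \xrightarrow{\;\varphi \otimes 1\;}
T^{tC_p} \otimes S^{\lambda} \longrightarrow
(T \otimes S^{\mu})^{tC_p} = (P')^{tC_p}.
\end{equation}
The second map is an equivalence of $T^{tC_p}$-modules, since
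$S^{\lambda}$ is a finite complex and $S^{\mu}$ is obtained from it by
attaching finitely many free $C_p$-cells.

\begin{prop}\label{maps}
The following maps preserve the index $r$ in \eqref{twisted}.
\begin{enumerate}
\item[{\rm (1)}] The map
$\can \colon \pi_qP^{hC_{p^v}} \to \pi_qP^{tC_{p^v}}$. It is bijective on
the summands with $r < \ell$.
\item[{\rm (2)}] The map
$\varphi \colon \pi_qP^{hC_{p^v}} \to \pi_q(P')^{tC_{p^{v+1}}}$. It is
bijective on the summands with $r \geqslant \ell$.
\item[{\rm (3)}] The transfer
$\pi_qP^{hC_{p^v}} \to \pi_qP^{hC_{p^{v+1}}}$. It is the Verschiebung $V$
on the summands with $r \geqslant \ell$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $\can$ and $\varphi$ are $W\Omega_k^*$-linear and natural in
$k$. The $r$th generator comes from the case $k = \Fp$, where only the
$r$th summand is present in degree $2r$. So these two maps preserve $r$.
For $r < \ell$, the map $\can$ takes the generator to the generator,
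which proves~(1).

Since the second map in~\eqref{frobenius} is an equivalence,
$\varphi(u_{\lambda})$ is a basis of $\pi_*(P')^{tC_{p^{v+1}}}$ over
$\pi_*T^{tC_{p^{v+1}}}$. As $\varphi(\sigma)$ is a unit, the same holds
for $\varphi(\sigma^{r-\ell}u_{\lambda})$ if $r \geqslant \ell$. Taking
$k = \Fp$, we see that this class is the $r$th generator times a unit in
$\Z/p^{v+1}$. Linearity now gives~(2).

Finally, each generator $\xi$ is restricted from $\pi_*P^{h\T}$, so the
transfer takes $\omega\xi$ to $V(\omega)\xi$ by the projection formula.
This proves~(3).
\end{proof}

\section{The cyclic bar-construction}\label{barsection}

This section proves Theorem~\ref{geometry} and is independent of the
previous two. For a monoid $\Pi$, the space $N^{\cy}(\Pi)$ is the
realization of the cyclic set $[n] \mapsto \Pi^{n+1}$. It carries a
$\T$-action and, for $s \in \N$, a natural self-map $\Delta_s$ given by
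$s$-fold repetition of tuples, with
$\Delta_s(z^s \cdot x) = z \cdot \Delta_s(x)$; see~\cite[Section~2]{bhm}.
The functor $N^{\cy}$ preserves finite products.

The cyclic set $[n] \mapsto \langle t \rangle^{n+1}$ is the free
commutative monoid on its weight one part, whose realization is $\T$.
We may thus identify $N^{\cy}(\langle t \rangle)$ with the multiplicative
monoid
$$D = \coprod_{m \geqslant 0} D_m$$
of monic complex polynomials with all roots in $\T$, graded by degree.
The circle acts by rotating the roots, and $\Delta_s$ takes $f(X)$ to
$f(X^s)$.

Let $L = \coprod_{m \geqslant 0} L_m$ be the commutative monoid with
$L_0 = \{1\}$ and $L_m = \T$ for $m \geqslant 1$, whose product
$L_i \times L_j \to L_{i+j}$ is multiplication of complex numbers. We let
$z \in \T$ act on $L_m$ by $z^m$, so that $L_m = \T/C_m$ for
$m \geqslant 1$, and we let $\Delta_s \colon L_m \to L_{sm}$ be the
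identity. The monoid map
$$\pi \colon D \longrightarrow L, \qquad
\pi(f) = f(0) \in L_{\deg f},$$
commutes with $\T$ and with $\Delta_s$. The next lemma is
classical~\cite{morton}.

\begin{lemma}\label{circle}
The map $\pi$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $m \geqslant 1$, and let $\Theta_m$ be the convex set of
non-decreasing real sequences $(\theta_n)_{n \in \Z}$ with
$\theta_{n+m} = \theta_n + 1$. The polynomial
$f = \prod_{n=1}^m (X - e^{2\pi i\theta_n})$ determines $\theta$ up to a
shift of the index, so $D_m = \Theta_m/\Z$. A shift by one raises
$\theta_1 + \dots + \theta_m$ by one. This sum is therefore a
$\Z$-equivariant map $\Theta_m \to \R$ of contractible spaces with free
and proper actions. The induced map of quotients is a weak equivalence,
and it is $f \mapsto (-1)^mf(0)$.
\end{proof}

For a commutative topological monoid $\Pi$, let $\Br(\Pi)$ be the
realization of the simplicial monoid
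$\Br(\Pi)[q] = \Pi \times \Pi^q \times \Pi$ with outer faces
$$\begin{aligned}
d_0(x,z_1,\dots,z_q,y) & = (xz_1^b,z_2,\dots,z_q,y), \\
d_q(x,z_1,\dots,z_q,y) & = (x,z_1,\dots,z_{q-1},z_q^ay).
\end{aligned}$$
The inner faces multiply adjacent $z$'s, and the degeneracies insert $1$.
The vertices of a $q$-simplex are the pairs
\begin{equation}\label{vertices}
\big( x(z_1 \cdots z_n)^b,\; (z_{n+1} \cdots z_q)^ay \big), \qquad
0 \leqslant n \leqslant q.
\end{equation}
The formula $x^a(z_1 \cdots z_q)^{ab}y^b$ defines an augmentation
$\varepsilon \colon \Br(\Pi) \to \Pi$. We let $J_m$ be the set of pairs
$(i,j)$ of non-negative integers with $ai+bj = m$, totally ordered by
$i$.

\begin{lemma}\label{resolution}
There is a commutative diagram
$$\xymatrix{
N^{\cy}(\langle t^a,t^b \rangle) \ar[d] &
\Br(D) \ar[l] \ar[r]^-{\Br(\pi)} \ar[d]^-{\varepsilon} &
\Br(L) \ar[d]^-{\varepsilon} \\
D & D \ar@{=}[l] \ar[r]^-{\pi} & L
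}$$
whose horizontal maps are weak equivalences. All of its maps preserve
weights and commute with $\T$ and with $\Delta_s$.
\end{lemma}

\begin{proof}
Since $a$ and $b$ are coprime, consecutive elements of $J_m$ differ by
$(b,-a)$. By~\eqref{vertices}, the part of the simplicial set
$\Br(\langle t \rangle)[-]$ over $t^m$ is therefore the nerve of $J_m$.
This nerve is a simplex if $t^m \in \langle t^a,t^b \rangle$, and it is
empty otherwise. So
$\varepsilon \colon \Br(\langle t \rangle)[-] \to \langle t^a,t^b \rangle$
is a weak equivalence of simplicial monoids, as are its finite powers.
By the realization lemma for bisimplicial sets, it induces a weak
equivalence
$$\big| [q] \mapsto N^{\cy}(\Br(\langle t \rangle)[q]) \big|
\longrightarrow N^{\cy}(\langle t^a,t^b \rangle).$$
The source is $\Br(D)$, because $N^{\cy}$ preserves finite products. The
map $\Br(\pi)$ is a weak equivalence in each simplicial degree by
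Lemma~\ref{circle}. It remains so after realization, since the
degeneracies on both sides are inclusions of unions of components. The
other assertions hold by naturality.
\end{proof}

Fix $m \geqslant 1$. For $\alpha = (i,j) \in J_m$, we regard
$E_{\alpha} = L_i \times L_j$ as a space over $L_m$ through
$(x,y) \mapsto x^ay^b$. For non-empty $I \subset J_m$, let $E_I$ be the
fiber product over $L_m$ of the $E_{\alpha}$ with $\alpha \in I$, and let
$\Delta^I$ be the simplex spanned by $I$. The \emph{fiberwise join} of the
$E_{\alpha}$ is glued from the spaces $\Delta^I \times E_I$ by forgetting
the entry in $E_{\alpha}$ wherever the barycentric coordinate of $\alpha$
vanishes. The following observation is the main point of the paper.

\begin{prop}\label{join}
The weight $m$ part of $\Br(L)$ is $\T$-equivariantly homeomorphic over
$L_m$ to the fiberwise join of the spaces $E_{\alpha}$ with
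$\alpha \in J_m$.
\end{prop}

\begin{proof}
A simplex $(x,z_1,\dots,z_q,y)$ is non-degenerate if and only if every
$z_n$ has positive weight. This means that the weights of its vertices
form a strictly increasing chain
$I = \{(i_0,j_0) < \dots < (i_q,j_q)\}$ in $J_m$. The simplices with a
given chain $I$ form the space $L_{i_0} \times \T^q \times L_{j_q}$. We
claim that the vertices~\eqref{vertices} define a homeomorphism
$$L_{i_0} \times \T^q \times L_{j_q} \longrightarrow E_I.$$
Since $a$ and $b$ are coprime, the sequence
$$1 \longrightarrow \T \xrightarrow{\; z \,\mapsto\, (z^b,z^{-a}) \;} \T^2
\xrightarrow{\; (x,y) \,\mapsto\, x^ay^b \;} \T \longrightarrow 1$$
is exact. Given a point $(x_n,y_n)_{0 \leqslant n \leqslant q}$ of $E_I$,
there are thus unique $z_n \in \T$ with
$(x_n,y_n) = (x_{n-1}z_n^b,\,y_{n-1}z_n^{-a})$. Sending the point to
$(x_0,z_1,\dots,z_q,y_q)$ gives a continuous inverse, which proves the
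claim. Under these homeomorphisms the face maps omit vertices. In
particular, faces of non-degenerate simplices are non-degenerate, and the
realization is glued from the spaces $\Delta^I \times E_I$ exactly as the
join is.
\end{proof}

Multiplication of indices $(i,j)$ by $s$ defines an inclusion
$\Delta_s \colon \lambda(m) \to \lambda(sm)$. Its image is
$\lambda(sm)^{C_s}$, since $s$ divides both $ai+bj$ and $ci+dj$ if and
only if it divides both $i$ and $j$. Together with the maps
$\Delta_s \colon L_n \to L_{sn}$, it defines $\Delta_s$ on the smash
product in Theorem~\ref{geometry}.

\begin{proof}[Proof of Theorem~\ref{geometry}]
By Lemma~\ref{resolution} and Proposition~\ref{join}, we may replace
$B_m$ by the mapping cone of the projection from the fiberwise join to
$L_m$. Let $\bar{E}_{\alpha}$ be the mapping cylinder of
$E_{\alpha} \to L_m$, with cylinder coordinate $h_{\alpha}$ equal to $1$
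on $E_{\alpha}$ and to $0$ on $L_m$. The fiber product of all the
$\bar{E}_{\alpha}$ over $L_m$ is the mapping cylinder of the projection
from the join: the cylinder coordinate is $\max h_{\alpha}$, and the
barycentric coordinates are $h_{\alpha}/\sum h_{\beta}$. The mapping cone
is therefore this fiber product modulo the subspace where some
$h_{\alpha}$ equals $1$. If $J_m$ is empty, this means $L_{m+}$.

If $\alpha = (i,j)$ with $i,j \geqslant 1$, then the coordinates
$(x^ay^b,x^cy^d)$ identify $E_{\alpha}$ equivariantly with the product of
$L_m$ and the unit circle of $\C(ci+dj)$. So $\bar{E}_{\alpha}$ is the
product of $L_m$ and the unit disk, and these $\alpha$ together contribute
a smash factor $S^{\lambda(m)}$.

The remaining spaces $E_{\alpha}$ are $L_{m/a}$, if $a$ divides $m$, and
$L_{m/b}$, if $b$ divides $m$. They map to $L_m$ by the $a$th and $b$th
power maps. If both are present, then $z \mapsto (z^b,z^a)$ identifies
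$L_{m/ab}$ with their fiber product. Hence the other smash factor is the
iterated mapping cone of the square in the theorem.

In these coordinates, $\Delta_s$ replaces each index $\alpha$ by
$s\alpha$, leaves $x$, $y$, and $h_{\alpha}$ unchanged, and sets
$h_{\beta} = 0$ for the other $\beta \in J_{sm}$. This is the map
$\Delta_s$ defined above.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsection}

Let $k$ be smooth over $\Fp$, and write $T = T(k)$. If $Z$ is a pointed
$\T$-space with a map $\Delta_p$ as in Section~\ref{barsection}, then
$X = T \otimes Z$ is a cyclotomic spectrum with Frobenius
$$T \otimes Z \xrightarrow{\;\varphi \otimes \Delta_p\;}
T^{tC_p} \otimes Z^{C_p} \longrightarrow (T \otimes Z)^{tC_p}.$$
Its Tate spectra at the other primes vanish. For $Z = N^{\cy}(\Pi)_+$ this
cyclotomic spectrum is $T(k[\Pi])$, naturally in
$\Pi$~\cite[Section~IV.2 and Lemma~IV.3.1]{ns}.
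By~\cite[Corollary~1.5]{ns}, $\TC(X)$ is the fiber of
$$\varphi - \can \colon X^{h\T} \longrightarrow (X^{tC_p})^{h\T}.$$

We apply this to the corners of the square in Theorem~\ref{geometry}. For
$n \in \N$, put
$$Z(n) = \bigvee_{j \geqslant 1} S^{\lambda(nj)} \wedge L_{j+}, \qquad
G(n) = \Sigma^{-1}\TC(T \otimes Z(n)).$$
The $g$th power maps $L_j \to L_{gj}$, which are the projections
$\T/C_j \to \T/C_{gj}$, induce maps $Z(gn) \to Z(n)$ and
$G(gn) \to G(n)$.

\begin{prop}\label{corners}
There are canonical isomorphisms, natural in $k$,
$$\pi_qG(n) \cong \bigoplus_{r \geqslant 0} \W_{S_r/n}\Omega_k^{q-2r},$$
under which $G(gn) \to G(n)$ induces $V_g$.
\end{prop}

\begin{proof}
Put $P_j = T \otimes S^{\lambda(nj)}$. Atiyah duality for the circle
$L_1$, pulled back along the $j$th power map of $\T$, gives equivariant
equivalences
$$\Sigma^{-1}P_j \otimes L_{j+} \simeq \map(L_{j+},P_j).$$
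By construction, the duality is compatible with
$\Delta_p \colon L_j \to L_{pj}$. The homotopy $\T$-fixed points of the
right-hand side are $P_j^{hC_j}$. This is the Wirthm\"{u}ller equivalence,
under which projections of orbits induce transfers. The $C_p$-Tate
spectrum of the right-hand side is zero if $p \nmid j$, since $C_p$ then
acts freely on the finite complex $L_j$. If $p \mid j$, then $C_p$ acts
trivially on $L_j$, and the Tate spectrum is $\map(L_{j+},P_j^{tC_p})$.

The connectivity of $P_j$ tends to infinity with $j$. So the sum over $j$
is also a product, before and after taking homotopy orbits, and it
therefore commutes with $(-)^{h\T}$ and $(-)^{tC_p}$. Moreover, if
$j = p^ve$ with $e$ prime to $p$, then restriction from $C_j$ to
$C_{p^v}$ is an equivalence on the homotopy fixed points in question.
Indeed, $e$ is invertible, and $C_j/C_{p^v}$ acts through a connected
group. We conclude that $G(n)$ is the fiber of the product, over all $e$
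prime to $p$, of the maps
\begin{equation}\label{equalizer}
\varphi - \can \colon \prod_{v \geqslant 0} (P_{p^ve})^{hC_{p^v}}
\longrightarrow \prod_{v \geqslant 1} (P_{p^ve})^{tC_{p^v}}.
\end{equation}
Here $\varphi$ is induced by~\eqref{frobenius} and raises $v$ by one.

By Proposition~\ref{maps}, the map induced by~\eqref{equalizer} on $\pi_q$
is a direct sum over the finitely many $r$ with
$0 \leqslant q-2r \leqslant \dim k$. Fix $e$ and $r$, and write $U_v$ and
$\hat{U}_v$ for the $r$th summands of the $v$th factors of source and
target. Let $s = s(S_r/n,e)$, so that $\ell(np^ve) \leqslant r$ if and
only if $v < s$. Then $\varphi \colon U_v \to \hat{U}_{v+1}$ is bijective
for $v < s$, and $\can \colon U_v \to \hat{U}_v$ is bijective for
$v \geqslant s$. Given $y_v \in \hat{U}_v$, consider the equations
$$\varphi(x_{v-1}) - \can(x_v) = y_v \qquad (v \geqslant 1).$$
If $s \geqslant 1$, then they have exactly one solution for each value of
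$x_{s-1}$: those with $v < s$ determine $x_{s-2},\dots,x_0$ in turn, and
those with $v \geqslant s$ determine $x_s,x_{s+1},\dots$ in turn. If
$s = 0$, then $U_0 = 0$ and there is exactly one solution. Thus
$\varphi - \can$ is surjective. Its kernel is zero if $s = 0$, and
otherwise projects isomorphically onto $U_{s-1} = W_s\Omega_k^{q-2r}$.
Together with~\eqref{decomposition}, this gives the stated isomorphism.

It remains to identify the map $\pi_qG(gn) \to \pi_qG(n)$. These groups
embed in the products of the homotopy groups of the homotopy fixed points,
where the map is given by the transfers from $C_j$ to $C_{gj}$ with
coefficients in $T \otimes S^{\lambda(gnj)}$. Write $g = p^ug'$ and
$j = p^ve$ with $g'$ and $e$ prime to $p$. By the double coset formula,
restriction to the Sylow $p$-subgroups turns this transfer into $g'$ times
the transfer from $C_{p^v}$ to $C_{p^{u+v}}$. Now if $j$ is the largest
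element of $S_r/gn$ with prime-to-$p$ part $e$, then $gj$ is the largest
element of $S_r/n$ with prime-to-$p$ part $g'e$. These are the coordinates
onto which we projected the two kernels. By Proposition~\ref{maps}~(3),
the map therefore carries the factor $e$ to the factor $g'e$ by $g'V^u$.
This is $V_g$, by Section~\ref{drwsection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Popescu's theorem~\cite{popescu}, the smooth $\Fp$-algebras with a map
to $k$ form a filtered category with colimit $k$. Every term of the
sequence commutes with filtered colimits, so it suffices to construct the
sequence naturally for smooth $k$.

The monomials $x^iy^j$ with $j < a$ span $A$, and the substitution
$x = t^a$, $y = t^b$ takes them to distinct powers of $t$. So
$A = k[\langle t^a,t^b \rangle] \subset k[t]$. The fiber of the cyclotomic
trace $K \to \TC$ is invariant under nilpotent extensions and takes Milnor
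squares to cartesian squares~\cite[Theorem~B]{landtamme}; these results go
back to~\cite{mccarthy,birelative}. For large $N$, the ideal
$I = t^Nk[t]$ is contained in $A$, and $A/I$ and $k[t]/I$ are both
nilpotent extensions of $k$. Hence the fiber of the trace takes
$A \to k[t]$ to an equivalence. Since $k$ is regular, $K(k[t]) \to K(k)$ is
an equivalence~\cite[Theorem~8, Corollary]{quillen}. It follows that
$K(A,\mathfrak{a})$ is the fiber of $\TC(A) \to \TC(k[t])$. Both cyclic
bar-constructions are a point in weight zero, and so
$$K(A,\mathfrak{a}) \simeq
\Sigma^{-1}\TC\Big(T \otimes \bigvee_{m \geqslant 1} B_m\Big).$$
Equivalences and cofibers of cyclotomic spectra are detected on underlying
spectra, and $\TC$ is exact. Theorem~\ref{geometry} thus identifies
$K(A,\mathfrak{a})$ with the iterated cofiber of
$$\xymatrix{
G(ab) \ar[r] \ar[d] & G(a) \ar[d] \\
G(b) \ar[r] & G(1).
}$$
In other words, there is a natural cofiber sequence
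$$G(b)/G(ab) \longrightarrow G(1)/G(a) \longrightarrow
K(A,\mathfrak{a}).$$
By Proposition~\ref{corners}, the vertical maps in the square induce $V_a$
and the horizontal maps induce $V_b$. The maps $V_a$ are injective, because
$F_aV_a = a$ and $p$ does not divide $a$. The homotopy groups of
$G(b)/G(ab)$ and $G(1)/G(a)$ are therefore their cokernels, and the long
exact sequence of homotopy groups is the sequence of the theorem.
\end{proof}

\section{The spaces $X(a,b,m)$}\label{conjecturesection}

We recall the spaces in~\cite[Conjecture~B]{cusps}. Let
$\Delta^{m-1} \subset \R[C_m]$ be the simplex with vertex set $C_m$. Let
$\Sigma(a,b,m)$ be the union of the faces for which every gap between
cyclically consecutive vertices is a sum of $a$'s and $b$'s, and put
$X(a,b,m) = \Delta^{m-1}/\Sigma(a,b,m)$. For a divisor $n$ of $m$, let
$\widetilde{C}_n$ be the mapping cone of $C_{n+} \to S^0$, with
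$z \in C_m$ acting by $z^{m/n}$. Then $Y(a,b,m)$ is $S^{\lambda(m)}$,
smashed with $\widetilde{C}_a$ if $a$ divides $m$ and with
$\widetilde{C}_b$ if $b$ divides $m$.

In both families, the space of weight $m/s$ is identified with the
$C_s$-fixed points in weight $m$. For $X$, one repeats the barycentric
coordinates $s$ times and divides them by $s$. For $Y$, one uses
$\Delta_s \colon \lambda(m/s) \to \lambda(m)$. The conjecture asks for
pointed $C_m$-maps $X(a,b,m) \to Y(a,b,m)$ that respect these
identifications up to homotopy and become homology isomorphisms after
applying $\T_+ \wedge_{C_m} (-)$. It follows from the next statement.

\begin{cor}
There are pointed $C_m$-homotopy equivalences $X(a,b,m) \to Y(a,b,m)$ that
respect the identifications of fixed points up to equivariant homotopy.
\end{cor}

\begin{proof}
In weight $m$, every space in Lemma~\ref{resolution} maps equivariantly to
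$L_m = \T/C_m$, and hence is a fiber bundle over it. The horizontal maps
therefore restrict to $C_m$-equivariant weak equivalences of the fibers
over $1$. In each of the spaces, $\Delta_s$ is a homeomorphism from the
weight $m/s$ part onto the $C_s$-fixed points of the weight $m$ part. This
is clear for $L$, for $D$, and for its subspace
$N^{\cy}(\langle t^a,t^b \rangle)$, which consists of the polynomials whose
root multiplicities are sums of $a$'s and $b$'s. It then passes to
products and realizations. Since $\Delta_s$ preserves the fibers over $1$,
the horizontal maps of fibers are weak equivalences on all fixed sets.

Now take the mapping cones of the vertical maps of fibers. On the right we
get $Y(a,b,m)$, by the proof of Theorem~\ref{geometry}. On the left, the
fiber of $D_m$ is the set of $\theta \in \Theta_m$ with
$\theta_1 + \dots + \theta_m = m/2$. With $\zeta = e^{2\pi i/m}$, the map
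$$\theta \longmapsto \sum_{n=1}^m (\theta_{n+1} - \theta_n)\,[\zeta^n]$$
identifies this fiber with $\Delta^{m-1}$. The element $\zeta$ takes
$(\theta_n)$ to $(\theta_{n-1} + 1/m)$, and $\Delta_s$ takes $(\theta_n)$
to $(\theta_n/s)$. So this map respects the action and the identification
of fixed points. The root multiplicities of a polynomial are the gaps in
the support of the corresponding point, and hence the fiber of
$N^{\cy}(\langle t^a,t^b \rangle;m)$ is $\Sigma(a,b,m)$. The left-hand cone
thus collapses onto $X(a,b,m)$ by a $C_m$-homotopy equivalence.

We have connected the $C_m$-CW-complexes $X(a,b,m)$ and $Y(a,b,m)$ by a
chain of maps that are weak equivalences on all fixed sets. By the
equivariant Whitehead theorem, the chain determines a homotopy class of
$C_m$-homotopy equivalences. These classes are compatible, because the
$C_s$-fixed points of the chain for $m$ form the chain for $m/s$.
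\end{proof}

\begin{thebibliography}{99}

\bibitem{angeltveit}
V.~Angeltveit, \emph{Picard groups and the $K$-theory of curves with
cuspidal singularities}, arXiv:1901.00264.

\bibitem{bhm}
M.~B\"{o}kstedt, W.-C.~Hsiang, and I.~Madsen, \emph{The cyclotomic trace
and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993),
465--539.

\bibitem{birelative}
T.~Geisser and L.~Hesselholt, \emph{Bi-relative algebraic $K$-theory and
topological cyclic homology}, Invent. Math. \textbf{166} (2006), 359--395.

\bibitem{bach}
J.~A. Guccione, J.~J. Guccione, M.~J. Redondo, and O.~E. Villamayor,
\emph{Hochschild and cyclic homology of hypersurfaces}, Adv. Math.
\textbf{95} (1992), 18--60.

\bibitem{curves}
L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory},
Acta Math. \textbf{177} (1996), 1--53.

\bibitem{cusps}
L.~Hesselholt, \emph{On the $K$-theory of planar cuspical curves and a new
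family of polytopes}, Contemp. Math. \textbf{620} (2014), 145--182;
arXiv:1303.6060.

\bibitem{bigdrw}
L.~Hesselholt, \emph{The big de~Rham-Witt complex}, Acta Math.
\textbf{214} (2015), 135--207.

\bibitem{zeta}
L.~Hesselholt, \emph{Topological Hochschild homology and the Hasse-Weil
zeta function}, Contemp. Math. \textbf{708} (2018), 157--180;
arXiv:1602.01980.

\bibitem{witt}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras
over Witt vectors of perfect fields}, Topology \textbf{36} (1997),
29--101.

\bibitem{nilpotent}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of nilpotent
endomorphisms}, Contemp. Math. \textbf{271} (2001), 127--140.

\bibitem{hn}
L.~Hesselholt and T.~Nikolaus, \emph{Algebraic $K$-theory of planar
cuspidal curves}, Contemp. Math. \textbf{749} (2020), 139--148;
arXiv:1903.08295.

\bibitem{illusie}
L.~Illusie, \emph{Complexe de de~Rham-Witt et cohomologie cristalline},
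Ann. Sci. \'{E}cole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{landtamme}
M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of
Math. (2) \textbf{190} (2019), 877--930.

\bibitem{larsen}
M.~Larsen, \emph{Filtrations, mixed complexes, and cyclic homology in
mixed characteristic}, $K$-Theory \textbf{9} (1995), 173--198.

\bibitem{mccarthy}
R.~McCarthy, \emph{Relative algebraic $K$-theory and topological cyclic
homology}, Acta Math. \textbf{179} (1997), 197--222.

\bibitem{morton}
H.~R. Morton, \emph{Symmetric products of the circle}, Proc. Cambridge
Philos. Soc. \textbf{63} (1967), 349--352.

\bibitem{ns}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta
Math. \textbf{221} (2018), 203--409.

\bibitem{popescu}
D.~Popescu, \emph{General N\'{e}ron desingularization and approximation},
Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{quillen}
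D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math.,
vol.~341, Springer, 1973, pp.~85--147.

\bibitem{riggenbach}
N.~Riggenbach, \emph{$K$-theory of cuspidal curves over a perfectoid base
and formal analogues}, arXiv:2203.17136.

\bibitem{speirs}
M.~Speirs, \emph{On the $K$-theory of truncated polynomial algebras,
revisited}, Adv. Math. \textbf{366} (2020), 107083; arXiv:1901.10602.

\end{thebibliography}

\end{document}
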